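# Cut-off and escape for birth-and-death chains from one second-moment inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrera, Bertoncini and Fernández proved that a birth-and-death chain with a strong drift towards 0 descends to 0 in an asymptotically deterministic time and escapes from 0 in an asymptotically exponential time. They also proved that the final crossings in the two directions are time reversals of each other. We give a short, self-contained proof of the whole theorem. Both limit laws come from one elementary fact: a process that does not drift away from zero moves at most diffusively. No formula for a moment of a hitting time is needed, and no general metastability theorem is used. The proof gives explicit error bounds under weaker hypotheses.

## 1. The theorem

For each integer $a\ge1$, let $(X_t)_{t\ge0}$ be an irreducible discrete-time birth-and-death chain on $\{b,\dots,a\}$, where $b=b(a)\le0$. Its transition matrix $P$ may depend on $a$, and holding is allowed. Put $p_x=P(x,x+1)$ and $q_x=P(x,x-1)$. All limits are taken as $a\to\infty$.

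Write $\mathbb P_x,\mathbb E_x$ for the chain started at $x$, and set

$$
T_A=\min\{t\ge0:X_t\in A\},\qquad h(x)=\mathbb E_xT_0,\qquad \mu_A=\mathbb E_0T_A ,
$$

omitting braces around singletons. For the chain started at $x\ne y$, the *final crossing* from $x$ to $y$ is the path from the last visit to $x$ before $T_y$ up to time $T_y$. Its duration is denoted $\widetilde T_{x\to y}$. Throughout, $\xi$ is an exponential variable of mean 1, and $\Rightarrow$ denotes convergence in law.

The strong drift conditions of [3] are

$$
\inf_a\min_{1\le x\le a}q_x>0
\quad\text{and}\quad
\frac{\big(\max_{1\le x\le a}q_x\,\mathbb E_xT_{x-1}\big)^2}{h(a)}\to0,
\tag{SD+}
$$

$$
\inf_a\min_{b\le x\le -1}p_x>0
\quad\text{and}\quad
\frac{\big(\max_{b\le x\le -1}p_x\,\mathbb E_xT_{x+1}\big)^2}{h(b)}\to0.
\tag{SD−}
$$

**Theorem 1** (Barrera, Bertoncini and Fernández [3]).

1. *For all distinct $x,y$, the variables $\widetilde T_{x\to y}$ and $\widetilde T_{y\to x}$ have the same law.*
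2. *Under (SD+), $T_0/h(a)\to1$ in $\mathbb P_a$-probability. Under (SD−), $T_0/h(b)\to1$ in $\mathbb P_b$-probability.*
3. *Assume (SD+) and (SD−), and start the chain at 0.*
   - *(a) If $h(b)/\mu_a\to0$, then $T_a/\mu_a\Rightarrow\xi$. If $h(a)/\mu_b\to0$, then $T_b/\mu_b\Rightarrow\xi$.*
   - *(b) If both ratios tend to 0, then $T_{\{a,b\}}/\mu_{\{a,b\}}\Rightarrow\xi$.*

The theorem includes the "half well" $b=0$. In that case every hypothesis and assertion involving $b$ is dropped.

## 2. Earlier work, and what is new

**The original proof.** Parts 2 and 3 are proved in [3] in four stages.

- A general criterion for the exponential law is established by the pathwise method of [7]. This uses an intermediate time scale, approximate factorization of tails, subsequential limits and uniform integrability.
- Difference equations are solved to express first and second moments of hitting times through the invariant measure.
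- These expressions are estimated for half wells.
- The full well is compared with its two halves, using a further formula for the mean two-sided exit time.

Bertoncini [6] extends this approach to trees. Cut-off under a uniform drift condition goes back to Martínez and Ycart [13].

**Other known tools.** Several general results can replace individual stages.

Fernández, Manzo, Nardi and Scoppola [9] prove the exponential law, with error bounds, whenever $\max_x\mathbb E_xT_{A\cup\{0\}}=o(\mu_A)$. Their theorem replaces the first stage and removes the need to check uniform integrability. It has a substantial proof of its own, and the separation of time scales must still be verified.

Exponential laws also follow from regeneration and geometric sums [10, 11, 12], spectral theory [2], Stein's method [15], or mixing estimates combined with martingales [5]. Variances of birth-and-death hitting times are bounded through the relaxation time in [4, 8]. To obtain Theorem 1 in one of these ways, one needs both the general result and a derivation of its hypotheses from strong drift.

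**What is new.** The main contribution is a proof in which all four stages are replaced by applications of one elementary inequality, Lemma 2.

| Needed fact | Lemma 2 is applied to |
|---|---|
| The descent time concentrates | one martingale $Z$ |
| The ascent is much slower than the descent | $h(X_t)\mathbf 1_{\{X_t>0\}}$ |
| The escape time is nearly exponential | the same $Z$, and $h(X_t)$ |

Apart from this, the proof uses only the Markov property, Fatou's lemma, and the Cauchy–Schwarz and Chebyshev inequalities. The function $h$ is never computed. The invariant measure does not appear in parts 2 and 3.

The proof also gives more than Theorem 1.

- Proposition 3 bounds the error in the exponential law for *any* finite irreducible chain, in terms of the largest one-step change of $h$. I do not know of an earlier statement of this bound.
- The ratios $h(b)/\mu_a$ and $h(a)/\mu_b$ in part 3 need only be **bounded**.
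- The strong drift conditions can be replaced by their consequences $\varepsilon_\pm\to0$, defined in Section 5. The errors are bounded explicitly in (6) and (8).

**Credit for the ingredients.** Lemma 2 is a standard supermartingale estimate. The process $Z$ is the usual martingale attached to a Poisson equation [14, Chapter 17]. Bounding the variance of a hitting time through the martingale $h(X_t)+t$ is also standard; see Aldous [1]. Deriving an exponential law from a geometric number of returns is the classical idea behind Keilson's theorem [12]. Our proof of part 1 is a condensed form of the path-reversal argument of [3], which adapts one of Schonmann [16].

## 3. An inequality and a martingale

**Lemma 2.** *Let $(Y_t)$ be adapted to a filtration $(\mathcal F_t)$, with $Y_0=0$ and bounded increments $\Delta_t=Y_{t+1}-Y_t$. Let $\tau$ be a stopping time with finite mean, and let $m$ be a constant. Suppose that, on $\{t<\tau\}$,*

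$$
Y_t\,\mathbb E[\Delta_t\mid\mathcal F_t]\le0
\qquad\text{and}\qquad
\mathbb E[\Delta_t^2\mid\mathcal F_t]\le m^2 .
$$

*Then $\mathbb E Y_\tau^2\le m^2\,\mathbb E\tau$.*

*Proof.* Multiply the identity $Y_{t+1}^2-Y_t^2=2Y_t\Delta_t+\Delta_t^2$ by $\mathbf 1_{\{t<\tau\}}$, take expectations, and sum over $t<n$. This gives $\mathbb EY_{\tau\wedge n}^2\le m^2\,\mathbb E\tau$. Now apply Fatou's lemma. ∎

In the rest of this section and in the next, $X$ may be any finite irreducible Markov chain with a distinguished state 0. All its hitting times have finite mean. Let $(\mathcal F_t)$ be its natural filtration, and put

$$
M=\max\{|h(y)-h(x)|:P(x,y)>0\},\qquad c=1+Ph(0)\le 1+M .
$$

Conditioning on the first step for $x\neq0$, and using the definition of $c$ for $x=0$, we get

$$
Ph(x)-h(x)=-1+c\,\mathbf 1_{\{x=0\}}. \tag{1}
$$

Let $N_t=\#\{0\le s<t:X_s=0\}$, and define

$$
Z_t=h(X_t)-h(X_0)+t-cN_t . \tag{2}
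$$

By (1), $Z_{t+1}-Z_t=h(X_{t+1})-Ph(X_t)$. So $Z$ is a martingale with $Z_0=0$, and its increments are those of $h(X_t)$, centred. Centring does not increase a second moment, so

$$
\mathbb E\big[(Z_{t+1}-Z_t)^2\mid\mathcal F_t\big]
\le\mathbb E\big[(h(X_{t+1})-h(X_t))^2\mid\mathcal F_t\big]\le M^2. \tag{3}
$$

## 4. The exponential law

For integrable variables $U,V$, let

$$
d(U,V)=\sup\{|\mathbb Ef(U)-\mathbb Ef(V)|: f\text{ is 1-Lipschitz}\}.
$$

This is the Wasserstein distance between their laws. It satisfies the triangle inequality, and $d(sU,sV)=s\,d(U,V)$ for $s>0$. If $U$ and $V$ are defined on the same space, then $d(U,V)\le\mathbb E|U-V|$. Convergence in $d$ implies convergence in law.

**Proposition 3.** *For a finite irreducible chain started at 0, and any nonempty set $A$ not containing 0,*

$$
d\Big(\frac{T_A}{\mu_A},\,\xi\Big)\le\frac{8M}{\sqrt{\mu_A}} .
$$

*Proof.* Write $T=T_A$, $\mu=\mu_A$ and $N=N_T$.

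By (3), Lemma 2 applies to $Z$ with $m=M$. It also applies to $h(X_t)$ with $m=M$, because (1) and $h(0)=0$ give $h\,(Ph-h)=-h\le0$. Hence $Z_T$ and $h(X_T)$ both have second moment at most $M^2\mu$. By (2), $T-cN=Z_T-h(X_T)$, so Cauchy–Schwarz gives

$$
\mathbb E_0|T-cN|\le2M\sqrt\mu . \tag{4}
$$

Let $\rho<1$ be the probability of returning to 0 before hitting $A$. By the strong Markov property, $\mathbb P_0(N>k)=\rho^k$ for $k=0,1,\dots$. So $N$ has the law of $1+\lfloor\theta\xi\rfloor$, where $e^{-1/\theta}=\rho$ (take $\theta=0$ if $\rho=0$). Therefore $d(N,\theta\xi)\le1$, and with (4),

$$
d(T,c\theta\xi)\le\delta:=2M\sqrt\mu+c . \tag{5}
$$

Taking $f(u)=u$ in (5) gives $|\mu-c\theta|\le\delta$. Hence $d(T,\mu\xi)\le2\delta$.

Finally, $\mu\ge1$. Also $M\ge1$, since any step from 0 to another state raises $h$ by at least 1. Thus $c\le2M$ and $\delta\le4M\sqrt\mu$. Dividing $d(T,\mu\xi)\le 8M\sqrt\mu$ by $\mu$ completes the proof. ∎

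## 5. Proof of Theorem 1

We return to birth-and-death chains. Put

$$
M_+=\max_{1\le x\le a}\mathbb E_xT_{x-1},\quad
M_-=\max_{b\le x\le-1}\mathbb E_xT_{x+1},\quad
\varepsilon_+=\frac{M_+^2}{h(a)},\quad
\varepsilon_-=\frac{M_-^2}{h(b)},
$$

with $M_-=\varepsilon_-=0$ if $b=0$. Under (SD+), the $q_x$ with $x\ge1$ are bounded below, so $\varepsilon_+\to0$. Likewise, (SD−) gives $\varepsilon_-\to0$. This is all we use of the drift conditions.

A path from $x\ge1$ to 0 must pass through $x-1$. Hence $h(x)-h(x-1)=\mathbb E_xT_{x-1}$. A step within $\{0,\dots,a\}$ therefore changes $h$ by at most $M_+$. The left side is symmetric, and $M=\max(M_+,M_-)$.

**Part 2.** Start at $a$. Up to time $T_0$ the chain stays in $\{0,\dots,a\}$, so on $\{t<T_0\}$ the bound (3) holds with $M_+$ in place of $M$. Also $N_{T_0}=0$, so $Z_{T_0}=T_0-h(a)$. Lemma 2 gives $\mathbb E_a(T_0-h(a))^2\le M_+^2h(a)$, that is,

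$$
\mathbb E_a\Big(\frac{T_0}{h(a)}-1\Big)^2\le\varepsilon_+ . \tag{6}
$$

Chebyshev's inequality proves the claim. The claim for $b$ is symmetric.

**Part 3(a).** Start at 0, and let $Y_t=h(X_t)\mathbf 1_{\{X_t>0\}}$. The increments of $Y$ are at most $M_+$ in absolute value. When $Y_t\neq0$, we have $X_t\geq1$ and $Y_{t+1}=h(X_{t+1})$, so the conditional mean increment is $-1$ by (1). Lemma 2 with $\tau=T_a$ gives

$$
h(a)^2\le M_+^2\,\mu_a . \tag{7}
$$

Equivalently, $M_+^2/\mu_a\le\varepsilon_+^2$. Since $M_-^2=\varepsilon_-h(b)$, Proposition 3 yields

$$
d\Big(\frac{T_a}{\mu_a},\,\xi\Big)\le\frac{8M}{\sqrt{\mu_a}}
\le8\max\Big\{\varepsilon_+,\ \sqrt{\varepsilon_-\,h(b)/\mu_a}\Big\}. \tag{8}
$$

The right side tends to 0 whenever $h(b)/\mu_a$ is bounded. The claim for $T_b$ is symmetric.

**Part 3(b).** Suppose both ratios are bounded. By (8) and its mirror image, $\mu_a/M^2$ and $\mu_b/M^2$ tend to infinity, while $T_a/\mu_a\Rightarrow\xi$ and $T_b/\mu_b\Rightarrow\xi$. Since $\xi>0$ almost surely, $T_a/M^2$ and $T_b/M^2$ both tend to infinity in probability. So does their minimum $T_{\{a,b\}}/M^2$. Hence $\mu_{\{a,b\}}/M^2\to\infty$, and Proposition 3 with $A=\{a,b\}$ proves the claim.

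**Part 1.** Let $v=(v_0,\dots,v_k)$ be a path from $x$ to $y$ whose interior avoids $x$ and $y$. Let $\bar v$ be its reversal, and put $w(v)=\prod_{i<k}P(v_i,v_{i+1})$. Summing over the time $n$ at which the final crossing starts, the Markov property gives

$$
\mathbb P_x(\text{the final crossing to } y \text{ is } v)=g_{xy}\,w(v),
\qquad g_{xy}=\sum_{n\ge0}\mathbb P_x(X_n=x,\ n<T_y).
$$

The constant $g_{xy}\in[1,\infty)$ does not depend on $v$.

A birth-and-death chain is reversible with respect to positive weights $\pi$ defined by $\pi(z)p_z=\pi(z+1)q_{z+1}$. Therefore $\pi(x)w(v)=\pi(y)w(\bar v)$. It follows that the law of the final crossing from $x$ to $y$ is proportional to the law of the reversed final crossing from $y$ to $x$. Proportional probability measures are equal. In particular, the two durations have the same law. ∎

## 6. Remarks

These remarks are not needed for Theorem 1.

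**1. The two-time-scale criterion.** The same martingale also gives the general criterion of [3] for finite chains, without its uniform integrability hypothesis. In the setting of Proposition 3, put $R=\max_xh(x)$. Then

$$
d(T/\mu,\xi)\le10\sqrt{R/\mu}.
$$

To see this, let $D_t=h(X_{t+1})-h(X_t)$. Since $h\,(Ph-h)=-h$,

$$
\mathbb E_0[D_t^2\mid\mathcal F_t]=\mathbb E_0[h(X_{t+1})^2-h(X_t)^2\mid\mathcal F_t]+2h(X_t).
$$

Sum over $t<T\wedge n$ and take expectations. The first inequality in (3) and Fatou's lemma then give $\mathbb E_0Z_T^2\le R^2+2R\mu$. Also $h(X_T)\le R$ and $c\le2M\le2R$.

If $R\le\mu$, it follows that $d(T,c\theta\xi)\le(3+\sqrt3)\sqrt{R\mu}$, and the proof ends as before. If $R>\mu$, the bound is trivial, because $d(T/\mu,\xi)\le2$.

**2. Proposition 3 does not need a fast return from every state.** Let the chain step towards 0 with probability $2/3$ and away from 0 with probability $1/3$, holding instead of leaving the interval. Take $p_0=q_0=1/2$.

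The means $m_x=\mathbb E_xT_{x-1}$ satisfy $m_a=3/2$ and $m_x=3/2+m_{x+1}/2$ for $1\le x<a$. The left side is symmetric, so $M\le3$. Since $\mu_a\ge a$, Proposition 3 gives $T_a/\mu_a\Rightarrow\xi$ for every choice of $b(a)<0$.

The law of $N$ does not depend on $b$. So, by (4), $\mu_a$ is bounded in $b$ for each fixed $a$. On the other hand, $h(b)\ge|b|$. If $|b|$ grows fast enough, then $h(b)/\mu_a\to\infty$, and the time-scale hypotheses of [3] and [9] both fail for this chain.

**3. The condition $M^2=o(\mu_A)$ cannot be relaxed to $M^2=O(\mu_A)$.** For simple random walk on $\{0,\dots,a\}$, reflected at both ends, $h(x)=x(2a-x)$, $M=2a-1$ and $\mu_a=a^2$. By Donsker's theorem, $T_a/a^2$ converges in law to the exit time of Brownian motion from $(-1,1)$. This limit has Laplace transform $1/\cosh\sqrt{2\lambda}$, so it is not exponential.

## References

1. D. J. Aldous, Weak concentration for first passage percolation times on graphs and general increasing set-valued processes, arXiv:1604.06418 (2016).
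2. D. J. Aldous and M. Brown, Inequalities for rare events in time-reversible Markov chains I, in *Stochastic Inequalities*, IMS Lecture Notes Monogr. Ser. 22 (1992).
3. J. Barrera, O. Bertoncini and R. Fernández, Abrupt convergence and escape behavior for birth and death chains, *J. Stat. Phys.* 137 (2009); arXiv:0903.1832.
4. R. Basu, J. Hermon and Y. Peres, Characterization of cutoff for reversible Markov chains, *Ann. Probab.* 45 (2017); arXiv:1409.3250.
5. O. Benois, C. Landim and M. Mourragui, Hitting times of rare events in boundary driven symmetric simple exclusion processes, arXiv:1304.0805 (2013).
6. O. Bertoncini, Cut-off and escape behaviors for birth and death chains on trees, arXiv:1006.4324 (2010).
7. M. Cassandro, A. Galves, E. Olivieri and M. E. Vares, Metastable behavior of stochastic dynamics: a pathwise approach, *J. Stat. Phys.* 35 (1984).
8. J. Ding, E. Lubetzky and Y. Peres, Total variation cutoff in birth-and-death chains, *Probab. Theory Related Fields* 146 (2010); arXiv:0801.2625.
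9. R. Fernández, F. Manzo, F. R. Nardi and E. Scoppola, Asymptotically exponential hitting times and metastability: a pathwise approach without reversibility, *Electron. J. Probab.* 20 (2015); arXiv:1406.2637.
10. R. Grübel and M. Reich, Rarity and exponentiality: an extension of Keilson's theorem, with applications, *J. Appl. Probab.* 42 (2005).
11. V. Kalashnikov, *Geometric Sums: Bounds for Rare Events with Applications*, Kluwer, 1997.
12. J. Keilson, *Markov Chain Models: Rarity and Exponentiality*, Springer, 1979.
13. S. Martínez and B. Ycart, Decay rates and cutoff for convergence and hitting times of Markov chains with countably infinite state space, *Adv. Appl. Probab.* 33 (2001).
14. S. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press, 2009.
15. E. A. Peköz and A. Röllin, New rates for exponential approximation and the theorems of Rényi and Yaglom, *Ann. Probab.* 39 (2011); arXiv:0907.2009.
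16. R. H. Schonmann, The pattern of escape from metastability of a stochastic Ising model, *Comm. Math. Phys.* 147 (1992).
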